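\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{nt}[thm]{Notation}

\newcommand{\G}{\Gamma}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\TT}{\mathcal T}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rr}{\bar r}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Nested hulls and factorization lattices in End$(F_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The factorizations of an injective endomorphism of the free group $F_2$ are recorded by the lattice of rank two subgroups containing its image. Thom posed the problem of finding the largest size of this lattice in terms of the number $n$ of edges in the Stallings core of the image. We show that the maximum is asymptotic to $\frac23e^{\gamma}\,n\log\log n$. The main step is a theorem on rank two subgroups with noncyclic intersection: they become nested after roots and conjugating elements are adjoined to one of them twice. We also answer two further questions of Thom. A composition of a fixed number of random endomorphisms factors uniquely, and a factorization lattice of height two has at most four elements.
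\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $F=F(a,b)$ be the free group of rank two. An injective endomorphism $\varphi$ of $F$ is \emph{prime} if, whenever $\varphi=\alpha\circ\beta$, one of $\alpha,\beta$ is an automorphism. Writing $H=\varphi(F)$, the \emph{factorization lattice} of $\varphi$ is
$$\PP(H):=\{J \mid H\le J\le F,\ \operatorname{rank}J=2\}.$$
Thom \cite{thom} showed that $\PP(H)$ is a finite lattice whose maximal chains correspond to the factorizations of $\varphi$ into primes. He also proved that a random endomorphism is prime. Factorization is far from unique in general: $\PP(H)$ need not be modular, and it can be arbitrarily large while having height three.

Let $\vol(H)$ be the number of edges in the Stallings core of $H$. In \cite[\S6]{thom}, Thom proposes determining how large $\PP(H)$ can be in terms of $\vol(H)$. His examples $\gen{a^m,ba^mb^{-1}}$ have volume $2m+1$ and at least $\sigma(m)$ rank two overgroups, where $\sigma$ is the sum of divisors. So the order of magnitude $n\log\log n$ does occur in volume $n$. The best upper bound we know of in the literature is $O(n^4)$, which follows from Puder's work on quotients of Stallings graphs \cite{puder}. We determine the maximum asymptotically.

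\begin{thmA}
Let $M(n)$ be the maximum of $|\PP(H)|$ over all rank two subgroups $H\le F$ with $\vol(H)\le n$. Then
$$M(n)=\Big(\frac{2e^{\gamma}}{3}+o(1)\Big)\,n\log\log n,$$
where $\gamma$ is Euler's constant.
\end{thmA}

\begin{rk}
The proof also describes where the elements of a large lattice come from. All but $n^{o(1)}$ of them have the form $\gen{x^e,y}$ with $H\le\gen{x^e,yx^ey^{-1}}$, and so belong to a family $\gen{x^e,yx^j}$, $0\le j<e$, of Dehn twists of one another. See Proposition \ref{untwisted}.
\end{rk}

For complex polynomials under composition, Ritt \cite{ritt} showed that all failures of unique factorization come from a few explicit identities. In our setting such a failure is a pair of incomparable rank two subgroups with noncyclic intersection. Kent \cite{kent} and Louder--McReynolds \cite{lm} proved that two such subgroups generate a subgroup of rank two, but to count them we need finer information. Define the \emph{hull} of a subgroup $J\le F$ to be
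$$J^+:=\gen{\,g\in F\mid J\cap gJg^{-1}\ne1\,}.$$
Silva and Weil \cite{sw} compute malnormal closures by iterating an operation of this kind. When $J$ has rank two, there is a basis $x,y$ of $J^+$ in which $J$ is $\gen{x^p,y^q}$ or $\gen{x^p,yx^qy^{-1}}$. The number of iterations needed to reach the malnormal closure is unbounded. Nevertheless, two iterations account for every incomparability.

\begin{thmB}
Let $A,B\le F$ be rank two subgroups with noncyclic intersection. Then
$$A^+\le B^{++}\qquad\text{or}\qquad B^+\le A^{++}.$$
\end{thmB}

One iteration is not enough: in Example \ref{sharp} we have neither $A\le B^+$ nor $B\le A^+$. The same methods answer \cite[Question 6.1]{thom}, on compositions of random endomorphisms.

\begin{thmC}
Let $\varphi_1,\dots,\varphi_k$ be prime endomorphisms of $F$ whose images contain no nontrivial power of a primitive element. Then the factorization lattice of $\varphi_1\circ\dots\circ\varphi_k$ is the chain of the $k+1$ subgroups $\varphi_1\circ\dots\circ\varphi_i(F)$, $0\le i\le k$.

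In particular, fix $k$ and choose all $\varphi_i(a),\varphi_i(b)$ independently and uniformly from the ball of radius $n$. Then the lattice is this chain with probability tending to $1$ as $n\to\infty$.
\end{thmC}

Finally, Thom asks in \cite[\S1.3]{thom} whether factorization lattices of height two have bounded size, and more precisely whether they have at most four elements. We confirm this in Corollary \ref{height}.

\medskip
\noindent\textbf{Structure of the Paper.} Section \ref{background} fixes notation and recalls the results we quote. Section \ref{pushouts} proves a proposition on pushouts of graphs, which Section \ref{hulls} uses to describe hulls. Theorem B is proved in Section \ref{nested}. Section \ref{counting} counts the overgroups outside the twist families, and Section \ref{maximal} counts the rest and proves Theorem A. Section \ref{generic} proves Theorem C. Section \ref{further} contains the result on height two, an example and a question.

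\section{Background}\label{background}

We regard the trivial group as cyclic. The \emph{root} in $K$ of a nontrivial element $u$ of a free group $K$ is the generator of its centralizer of which $u$ is a positive power. A subgroup $J\le K$ is \emph{isolated} in $K$ if it contains the roots of its nontrivial elements. It is \emph{malnormal} in $K$ if $J\cap gJg^{-1}=1$ for all $g\in K-J$. If no ambient group is named, it is $F$.

\begin{df}(Core Graph, Marked Graph) A \emph{core graph} is a finite graph in which every vertex has valence at least two. A \emph{marked graph} for a free group $K$ is a connected core graph $R$ with an identification $\pi_1R=K$. For a nontrivial finitely generated $J\le K$, let $\G_R(J)$ be the core of the corresponding cover of $R$, with no basepoint. We write $\G_{x,y}(J)$ when $R$ is the rose of a basis $x,y$, and we put $\G(J)=\G_{a,b}(J)$. Then $\vol(J)$ is the number of edges of $\G(J)$.
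\end{df}

We use Stallings' dictionary \cite{stallings} freely. The graph $\G_R(J)$ is a marked graph for $J$ and immerses in $R$. An inclusion $J\le J'$ gives an immersion $\G_R(J)\to\G_R(J')$. The graph $\G_R(J\cap J')$ is a subgraph of the fiber product $\G_R(J)\times_R\G_R(J')$. We call an immersion $Y\to R$ \emph{malnormal} if the complement of the diagonal in $Y\times_RY$ is a forest. For $Y=\G_R(J)$ this says that $J$ is malnormal in $K$.

For a finite graph $X$, let $\rr(X)$ be the sum of $\max(0,-\chi(X_0))$ over the components $X_0$ of $X$. The following is the strengthened Hanna Neumann inequality.

\begin{thm}[\cite{friedman,mineyev}]\label{shn}
If $X\to R$ and $Y\to R$ are immersions of finite graphs, then $\rr(X\times_RY)\le\rr(X)\,\rr(Y)$.
\end{thm}

\begin{lem}\label{basic}
Let $J,J'\le K$ be free groups of rank two and let $R$ be a marked graph for $K$.
\begin{itemize}
\item[(i)] If $J\cap J'$ is noncyclic, then it has rank two.
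\item[(ii)] If $g\in K-J$, then $J\cap gJg^{-1}$ is cyclic.
\item[(iii)] If $J\le J'$, then $\G_R(J)\to\G_R(J')$ is surjective.
\end{itemize}
\end{lem}

\begin{proof}
Parts (i) and (ii) follow from Theorem \ref{shn}. For (ii), note that the diagonal already contributes $1$ to $\rr$. Part (iii) holds because a proper connected subgraph of a connected core graph of rank two has rank at most one.
\end{proof}

\begin{thm}[\cite{nielsen,cmz}]\label{primitive}
Let $x,y$ be a basis of a free group $K$.
\begin{itemize}
\item[(i)] The elements $y'$ for which $x,y'$ is a basis are the elements $x^iy^{\pm1}x^j$.
\item[(ii)] In a cyclic word $c$ representing a primitive element, each of $x,y$ occurs with only one sign. If both occur, then one of them occurs only with exponent $\pm1$. If $y$ occurs, then $c^{\pm1}$ is a cyclic word $yx^{i_1}\cdots yx^{i_s}$ with all $i_t\in\{k,k+1\}$ for some $k\in\mathbb Z$.
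\end{itemize}
\end{thm}

\begin{df}($x$-Component) An \emph{$x$-component} of $\G_{x,y}(J)$ is a component of the graph left after deleting the open $y$-edges. It is a circle or a segment, possibly a single vertex. Thus
\begin{equation}\label{euler}
\chi(\G_{x,y}(J))=\#\{\text{segments}\}-\#\{y\text{-edges}\}.
\end{equation}
An $x$-component is \emph{pure} if the ends of $y$-edges attached to it are all initial or all terminal.
\end{df}

From number theory \cite{hw} we use that a positive integer at most $n$ has $n^{o(1)}$ divisors, Gronwall's bound $\sigma(m)\le(e^\gamma+o(1))m\log\log m$, Mertens' formula $\prod_{p\le k}(1-1/p)^{-1}\sim e^\gamma\log k$, and $\operatorname{lcm}(1,\dots,k)=e^{(1+o(1))k}$.

\section{Pushouts and Forests}\label{pushouts}

Let $X\to R$ and $Y\to R$ be immersions of finite graphs, and let $Z$ be a subgraph of $X\times_RY$. For a cell $c$ of $R$, meaning a vertex or an edge, let $X_c,Y_c,Z_c$ be the fibers over $c$. Let $W_c$ be the simple bipartite graph with vertex set $X_c\sqcup Y_c$ and edge set $Z_c$. Each end of an edge $e$ of $R$, at a vertex $v$, gives an embedding $W_e\to W_v$.

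These graphs appear in \cite{dicks,lm}. Case (a) below is a dependence theorem of the kind proved by Baumslag \cite{baumslag}, Louder \cite{louder} and Louder--Wilton \cite{lw}. An extension of the Louder--Wilton theorem from words to subgroups is given by Shomroni and Ta Shma in \cite[Appendix B]{shomroni}. We prove directly the statement that we need. The idea of filtering $W_c$ by an order comes from \cite{lw}, where the order is a stacking. Here we sum over all orders instead.

\begin{prop}\label{forest}
Suppose that $X$ is a connected core graph of rank two, that $Y\to R$ is malnormal, and that either
\begin{itemize}
\item[(a)] $Y$ and $Z$ are disjoint unions of circles and $Z\to Y$ is surjective, or
\item[(b)] $Y$ and $Z$ are connected core graphs of rank two.
\end{itemize}
Then every $W_c$ is a forest.
\end{prop}

\begin{proof}
The components of the graphs $W_c$ are the cells of the pushout $P$ of $X\leftarrow Z\to Y$. The graph $P$ is connected, and $X\to R$ factors through it, so $\chi(P)\le-1$. In both cases $\chi(X)+\chi(Y)-\chi(Z)=-1$. Taking the alternating sum of the numbers $\chi(W_c)$ gives
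\begin{equation}\label{delta}
\Delta:=\sum_{v}b_1(W_v)-\sum_eb_1(W_e)=\chi(P)+1\le0.
\end{equation}

Extend $Y\to R$ to a covering $\widehat Y\to R$ of finite degree $N$, by completing the partial injections between fibers to bijections. Let $\Omega\to R$ be the covering whose fiber over $c$ is the set of linear orders on $\widehat Y_c$. Put $\widetilde Y=Y\times_R\Omega$ and $\widetilde Z=Z\times_R\Omega$.

Let $(y,\prec)$ be a cell of $\widetilde Y$ over $c$. Let $W(y,\prec)$ be the subgraph of $W_c$ spanned by $X_c$ and the $y'\in Y_c$ with $y'\prec y$. The cells of $\widetilde Z$ above $(y,\prec)$ are the edges of $W_c$ at $y$. Call two of them equivalent if their ends in $X_c$ lie in the same component of $W(y,\prec)$. Let $r(y,\prec)$ be the number of these cells minus the number of equivalence classes. This is the amount by which $b_1$ grows when $y$ and its edges are added to $W(y,\prec)$.

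The embeddings $W_e\to W_v$ respect the orders. This has two consequences. First, equivalent edges of $\widetilde Z$ have equivalent endpoints, so the equivalence classes form a graph $Z'$, with maps $\widetilde Z\to Z'\to\widetilde Y$. Second,
\begin{equation}\label{mono}
r(\varepsilon)\le r(w)\quad\text{whenever $w$ is an endpoint of an edge $\varepsilon$ of $\widetilde Y$.}
\end{equation}
For a component $U$ of $\widetilde Y$, let $\widetilde Z_U$ and $Z'_U$ be its preimages, and put
$$D(U):=\sum_{w\text{ vertex of }U}r(w)-\sum_{\varepsilon\text{ edge of }U}r(\varepsilon)=\chi(\widetilde Z_U)-\chi(Z'_U).$$
For each order on $\widehat Y_c$, the numbers $r(y,\prec)$ add up to $b_1(W_c)$. Hence $\sum_UD(U)=N!\,\Delta$.

\medskip
\noindent\textit{Claim:} $D(U)\ge0$ for every $U$.

\medskip
\noindent\textit{Proof of Claim:} In case (a), $U$ is a circle, and \eqref{mono} gives the claim.

In case (b), let $d$ be the degree of $U\to Y$. Then $\widetilde Z_U=Z\times_YU$ is a $d$-sheeted cover of $Z$, so $\rr(\widetilde Z_U)=-\chi(\widetilde Z_U)=d$. Fold $Z'_U\to U$ to an immersion $Z''\to U$. Folding does not decrease $\chi$. The map $\widetilde Z_U\to Z''$ is a surjective immersion, so no component of $Z''$ is a tree. Hence $\rr(Z'')=-\chi(Z'')\le-\chi(Z'_U)$. Moreover $\widetilde Z_U$ embeds in $Z\times_YZ''$. By Theorem \ref{shn},
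$$d\le\rr(Z\times_YZ'')\le\rr(Z)\,\rr(Z'')\le-\chi(Z'_U),$$
which is the claim.\hfill$\diamond$

\medskip
Together with \eqref{delta}, the claim gives $D(U)=0$ for every $U$.

Suppose some $W_c$ contains a cycle. Among the cycles in all the graphs $W_c$, choose one with the least number $k$ of vertices in $Y_c$. Since $W_c$ is simple, $k\ge2$. Choose an order whose first $k$ elements are these vertices, let $y$ be the $k$-th, and let $U$ be the component containing $(y,\prec)$. Then $r(y,\prec)>0$.

By \eqref{mono}, the cells of $U$ with $r>0$ form a subgraph $S$. For every cell $(y',\prec')$ of $U$, the element $y'$ is $k$-th in $\prec'$. If the cell is in $S$, then by minimality of $k$ the first $k$ elements of $\prec'$ all lie in $Y$. Recording the first and the $k$-th element therefore immerses $S$ in the complement of the diagonal in $Y\times_RY$. So $S$ is a nonempty forest. Choose a root in each of its trees and pair each edge with its endpoint farther from the root. Then \eqref{mono} gives $D(U)>0$, a contradiction.
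\end{proof}

\section{Hulls}\label{hulls}

In this section $J\le K$ are rank two subgroups of $F$.

\begin{df}(Singular, Relative Hull, Elementary) A nontrivial $u\in J$ is \emph{singular in $K$} if $gug^{-1}\in J$ for some $g\in K-J$. A \emph{singular class} of $J$ in $K$ is a $J$-conjugacy class of maximal cyclic subgroups of $J$ that contain a singular element. Put
$$h_K(J):=\gen{\,g\in K\mid J\cap gJg^{-1}\neq1\,},$$
so that $J^+=h_F(J)$. We call $J$ \emph{elementary in $K$} if $h_K(J)=K$.
\end{df}

The hull $h_K(J)$ contains $J$ and is monotone in $J$. It equals $J$ exactly when $J$ is malnormal in $K$. The next lemma is closely related to the criterion for malnormality of rank two subgroups in \cite{fmr}.

\begin{lem}\label{singular}
There is a basis $u,v$ of $J$ such that every singular class of $J$ in $K$ is represented by $\gen u$ or $\gen v$. In particular there are at most two singular classes.
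\end{lem}

\begin{proof}
Fix a marked graph $R$ for $K$ and let $X=\G_R(J)$. Suppose there is a singular class. By Lemma \ref{basic}(ii) and the finiteness of $X\times_RX$, there are finitely many. Let $Y$ have one circle for each $K$-conjugacy class of maximal cyclic subgroups of $K$ containing a singular element. Then $Y\to R$ is malnormal.

Let $Z$ be the union of the circles in $X\times_RY$. They represent distinct conjugacy classes of maximal cyclic subgroups of $J$, among which are all the singular classes. A singular element fixes two distinct cosets $J$ and $Jg$, so each edge of $Y$ has at least two preimages in $Z$.

By Proposition \ref{forest}(a), some $W_e$ has a leaf, and this leaf cannot lie in $Y_e$. Thus some edge $\varepsilon$ of $X$ is crossed exactly once by one circle of $Z$, and is avoided by the others. Then $X-\varepsilon$ is connected of rank one. The first circle and a generator of $\pi_1(X-\varepsilon)$ give the required basis.
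\end{proof}

\begin{lem}\label{elementary}
The group $h_K(J)$ has rank two, and $J$ is elementary in it. The following are equivalent:
\begin{itemize}
\item[(i)] $J$ is elementary in $K$;
\item[(ii)] for some marked graph $R$ for $K$, some edge of $R$ has exactly one preimage in $\G_R(J)$;
\item[(iii)] $J=K$, or for some basis $x,y$ of $K$ the group $J$ has one of the forms
$$\text{\rm I: }\gen{x^p,y},\ p\ge2;\qquad\text{\rm II: }\gen{x^p,y^q},\ p,q\ge2;\qquad\text{\rm III: }\gen{x^p,yx^qy^{-1}},\ p,q\ge1.$$
\end{itemize}
In types I, II, III, the singular classes are represented by $x^p$; by $x^p$ and $y^q$; and by $x^p$ and $yx^qy^{-1}$, respectively.
\end{lem}

\begin{proof}
Take $u,v$ as in Lemma \ref{singular}. Suppose $g\in K-J$ and $J\cap gJg^{-1}\ne1$. After multiplying $g$ on both sides by elements of $J$, it conjugates a power of a singular generator to a power of a singular generator. Therefore $h_K(J)$ is generated by $J$, the roots in $K$ of the singular generators, and, if these two roots are conjugate up to inversion, one conjugating element.

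If there is one singular class, say $u=x^p$ with $x$ the root, the hull is $\gen{x,v}$. If there are two, then either $u=x^p$ and $v=y^q$ with unrelated roots $x,y$, or $u=x^p$ and $v^{\pm1}=yx^qy^{-1}$. In both cases the hull is $\gen{x,y}$. This proves the first sentence and (i)$\Rightarrow$(iii). The implication (iii)$\Rightarrow$(i) is immediate.

For (iii)$\Rightarrow$(ii), use the $y$-edge of the rose in types I and III, and the separating edge of the barbell with loops $x,y$ in type II. The complement of the diagonal in $\G_R(J)\times_R\G_R(J)$ has no edge above this one, which gives the list of singular classes.

For (ii)$\Rightarrow$(iii), let $\varepsilon$ be the edge and $\tilde\varepsilon$ its preimage. Each of $R-\varepsilon$ and $\G_R(J)-\tilde\varepsilon$ has one or two components, all of rank one. Up to conjugacy and choice of basis, we read off $J=\gen{x^p,y^q}$ if both are disconnected, $J=\gen{x^p,yx^j}$ if both are connected, and $J=\gen{x^p,yx^qy^{-1}}$ if only the second is disconnected. Here $p,q\ge1$. In the second case, replace $y$ by $yx^j$.
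\end{proof}

\begin{lem}\label{intersect}
Let $B$ be elementary in $K$, and suppose $J\cap B$ is noncyclic.
\begin{itemize}
\item[(i)] $J\cap B$ is elementary in $J$.
\item[(ii)] If $h_K(J)\not\le B$, then there are $g\in K-B$ and $u\ne1$ with $u,\,gug^{-1}\in J\cap B$.
\end{itemize}
\end{lem}

\begin{proof}
Take $R$ and an edge $\varepsilon$ with one preimage in $\G_R(B)$. Since $\G_R(J\cap B)$ lies in the fiber product, each edge of $\G_R(J)$ above $\varepsilon$ has at most one preimage in it. By Lemma \ref{basic}(iii), such edges exist and have exactly one preimage. So (i) follows from Lemma \ref{elementary}.

If $J\le B$, then (ii) is the definition of $h_K(J)$. Otherwise $J\cap B$ is a proper elementary subgroup of $J$. It is then not malnormal in $J$, and we can take $g\in J-B$.
\end{proof}

\begin{cor}\label{relative}
We have $h_K(J)=J^+\cap K$, so $J$ is elementary in $K$ if and only if $K\le J^+$. If $J$ is not elementary in $K$, then $\vol(J)\ge2\vol(K)$.
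\end{cor}

\begin{proof}
Since $J$ is elementary in $J^+$, it is elementary in $J^+\cap K$ by Lemma \ref{intersect}(i). This gives the first statement. For the second, apply Lemmas \ref{basic}(iii) and \ref{elementary} with $R=\G(K)$.
\end{proof}

\begin{lem}\label{malnormal}
Let $B\le K$ have rank two and be malnormal in $K$, and suppose $J\cap B$ is noncyclic. Then $J\le B$ or $B\le h_K(J)$.
\end{lem}

\begin{proof}
Apply Proposition \ref{forest}(b) to $X=\G_R(J)$, $Y=\G_R(B)$ and $Z=\G_R(J\cap B)$. A leaf of some $W_e$ is an edge of $X$ or $Y$ with exactly one preimage in $Z$. So $J\cap B$ is elementary in $J$ or in $B$. In the first case $J\cap B=J$, because $J\cap B$ is malnormal in $J$. In the second case $B\le h_K(J\cap B)\le h_K(J)$.
\end{proof}

\begin{nt}
Put $J^{(0)}=J$ and $J^{(i+1)}=(J^{(i)})^+$. This series lies in the finite set $\PP(J)$, so it stabilizes at a malnormal subgroup $\widehat J$. This is the least malnormal subgroup containing $J$.
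\end{nt}

\section{Nested Hulls}\label{nested}

To prove Theorem B, we compare $B$ with the terms of the series $A^{(i)}$. The following lemma handles the last term that fails to contain $B^+$.

\begin{lem}\label{arc}
Let $A$ be elementary in $K$, and let $c$ be a primitive element of $K$ with no nontrivial power $K$-conjugate into $A$. Suppose $J\le K$ has rank two and contains a nontrivial power of $c$, and that $J\cap A$ is noncyclic. Then $K\le J^{++}$. If $J$ is isolated in $K$, then $J=K$.
\end{lem}

\begin{proof}
Write $A$ as in Lemma \ref{elementary}(iii). In type II the cyclic word $c$ involves both letters. By Theorem \ref{primitive} one of them, say $x$, occurs only with exponent $\pm1$. Then no nontrivial power of $c$ is conjugate into $\gen{x^p,y}$, and we may replace $A$ by this larger group. So we assume that $A$ has type I or III. Then $\G_{x,y}(A)$ has a single $y$-edge, and $c$ involves $y$. After inverting $c$ if necessary, it is a cyclic word $yx^{i_1}\cdots yx^{i_s}$ with $i_t\in\{k,k+1\}$.

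Call an integer $i$ \emph{good} if $yx^iy$ can be read in $\G_{x,y}(A)$. In type I this means $p\mid i$, and in type III no integer is good. So at most one of $k,k+1$ is good. Some $i_t$ is not good, since $c$ is not conjugate into $A$.

\medskip
\noindent\textit{Claim:} If a path $yx^iy$ in $\G_{x,y}(J)$ passes through an $x$-component which is a segment, then $i$ is good.

\medskip
\noindent\textit{Proof of Claim:} The map $\G_{x,y}(J\cap A)\to\G_{x,y}(J)$ is surjective. As in the proof of Lemma \ref{intersect}, it is bijective on $y$-edges. By \eqref{euler} the two graphs have equally many segments. The preimage of a segment is a nonempty union of segments, so it is a single segment and maps isomorphically. Hence the path lifts to $\G_{x,y}(J\cap A)$, and from there it maps to $\G_{x,y}(A)$.\hfill$\diamond$

\medskip
A power of $c$ labels a closed path in $\G_{x,y}(J)$. By the claim, this path crosses an $x$-component $O$ which is a circle, entering by a terminal end of a $y$-edge and leaving by an initial end. In a connected core graph of rank two, the valences exceed $2$ by a total of $2$. Therefore $\G_{x,y}(J)$ consists of $O$ and one arc $\alpha$ with both ends on $O$.

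The closed path traverses $\alpha$, and the $x$-components in the interior of $\alpha$ are segments. By the claim, their exponents all equal the good value among $k,k+1$. So $\alpha$ reads $(yx^i)^rx^{-i}$ for some $i$ and some $r\ge1$. After a conjugation in $K$,
$$J=\gen{x^e,\,(yx^i)^rx^j}\qquad\text{with } e\ge1.$$
Thus $J^+$ contains $x$ and $(yx^i)^r$, and $J^{++}$ contains $yx^i$. If $J$ is isolated in $K$, then $J$ itself contains these elements.
\end{proof}

\begin{prop}\label{step}
Let $A,B\le F$ have rank two and noncyclic intersection, and suppose $\widehat B\le\widehat A$. Let $i\ge1$ be least with $B^+\le A^{(i)}$. If $i\ge2$, then $A^{(i-1)}\le B^{++}$. If $i\ge2$ and $B$ is isolated, then $A^{(i-1)}\le B$.
\end{prop}

\begin{proof}
Put $A_0=A^{(i-2)}$, $K=A_0^+$ and $J=B\cap K$. We have $B\le B^+\le K^+$ and $B^+\not\le K$. By Corollary \ref{relative}, we can apply Lemma \ref{intersect}(ii) to the elementary subgroup $K$ of $K^+$ and the subgroup $B$. It gives $g\notin K$ and $u\ne1$ such that $u$ and $u'=gug^{-1}$ lie in $J$. Both are singular elements of $K$ in $F$.

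Suppose both had nontrivial powers $K$-conjugate into $A_0$. Then $hu^Nh^{-1}$ and $h'u'^Nh'^{-1}$ lie in $A_0$ for some $h,h'\in K$ and $N\ge1$. This gives $h'gh^{-1}\in A_0^+=K$, which is false.

So one of them, say $u$, has no such power. Its root $c$ in $K$ is primitive in $K$ by Lemma \ref{singular}. Since $J\cap A_0$ contains $A\cap B$, Lemma \ref{arc} gives $K\le J^{++}\le B^{++}$. If $B$ is isolated, then $J$ is isolated in $K$, and so $K=J\le B$.
\end{proof}

\begin{thmB}
Let $A,B\le F$ be rank two subgroups with noncyclic intersection. Then $A^+\le B^{++}$ or $B^+\le A^{++}$. If $A$ and $B$ are both isolated, then $A^+\le B^+$ or $B^+\le A^+$.
\end{thmB}

\begin{proof}
By Lemma \ref{malnormal}, the malnormal subgroups $\widehat A$ and $\widehat B$ are nested, say $\widehat B\le\widehat A$. Take $i$ as in Proposition \ref{step}. If $i=1$, then $B^+\le A^+$. Otherwise $A^+\le A^{(i-1)}\le B^{++}$, and $A^+\le B$ when $B$ is isolated.
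\end{proof}

\section{Counting Overgroups}\label{counting}

In this section and the next, $H\le F$ has rank two and $\vol(H)\le n$. We write $\PP=\PP(H)$. By Lemma \ref{basic}, $\PP$ is closed under intersection and its members have volume at most $n$. Let $\delta=n^{o(1)}$ be the largest number of divisors of a positive integer at most $n$. All estimates are uniform in $H$.

\begin{df}(Axis, Special, Twisted) For $K\in\PP$, let $\EE(K)$ be the set of proper elementary subgroups of $K$ that contain $H$. An \emph{axis} of $K$ is a $K$-conjugacy class of maximal cyclic subgroups $\gen x$ of $K$ containing an element that is singular in $K$ for some member of $\EE(K)$. We also call $x$ an axis.

We call $K$ \emph{special} if $H\le\gen{x,yxy^{-1}}$ for some basis $x,y$ of $K$. We call $K$ \emph{twisted} if, in addition, $x$ is a proper power in $F$.
\end{df}

\begin{lem}\label{axes}
Each $K\in\PP$ has at most two axes. A special $K$ has exactly one.
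\end{lem}

\begin{proof}
By Lemma \ref{elementary}, each axis is realized by a member of $\EE(K)$ of the form $\gen{x^p,y}$ with $p$ prime, or of the form $\gen{x,yxy^{-1}}$. Lemma \ref{basic}(iii) shows that these groups are maximal among proper rank two subgroups of $K$. Let $B_1,\dots,B_s$ be such groups with distinct axes, where $s\in\{2,3\}$, and let $Y$ be their intersection.

Fix $i$, and let $J$ be the intersection of the $B_j$ with $j\ne i$. Then $h_K(J)=K$. This is clear for $s=2$. For $s=3$, Lemma \ref{intersect}(i) shows that $h_K(J)$ contains two distinct maximal subgroups. So Lemma \ref{intersect}(ii) gives $u,gug^{-1}\in Y$ with $u\neq1$ and $g\in K-B_i$. Hence $Y$ has a singular class in $K$ that is conjugate into the axis of $B_i$.

If $B_i=\gen{x,yxy^{-1}}$, then the centralizer of $u$ in $K$ lies in $B_i$. Since $g\notin B_i$, the elements $u$ and $gug^{-1}$ then give two different singular classes of $Y$. By Lemma \ref{singular}, the case $s=3$ is impossible, and for $s=2$ neither $B_i$ has this form.
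\end{proof}

\begin{lem}\label{options}
Let $K\in\PP$.
\begin{itemize}
\item[(i)] All but at most $3\delta^2$ members of $\EE(K)$ are special, with an axis that is a proper power in $K$.
\item[(ii)] Suppose $K$ is special with axis $x$, and $x,y$ is a basis. The integers $e\ge1$ for which $H$ is $K$-conjugate into $\gen{x^e,yx^ey^{-1}}$ are the divisors of an integer $m(K)\le n$, which does not depend on $y$. At most $\sigma(m(K))$ members of $\EE(K)$ have type I with exponent $p$ dividing $m(K)$.
\end{itemize}
\end{lem}

\begin{proof}
Fix an axis $x$ and a basis $x,y$. By Theorem \ref{primitive}(i), the members of types I and III with this axis are $K$-conjugate to groups
$$\gen{x^e,yx^j}\quad(j\in\mathbb Z/e)\qquad\text{and}\qquad\gen{x^e,yx^fy^{-1}}.$$
By Lemma \ref{basic}(ii), each $K$-conjugacy class contains at most one overgroup of $H$.

The exponents $e,f$ that occur are at most $n$. Indeed, suppose $J\in\PP$ and $J\cap\gen z=\gen{z^e}$. Take a vertex $w$ on the translation axis of $z$ in the Cayley tree of $F$. Then $w,zw,\dots,z^{e-1}w$ give distinct vertices of $\G(J)$.

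The group $H$ is conjugate into $\gen{x^e,yx^j}$ exactly when the vertices of $\G_{x,y}(H)$ can be labeled by $\mathbb Z/e$ so that
\begin{itemize}
\item labels increase by $1$ along $x$-edges, and
\item every $y$-edge runs from label $0$ to label $-j$.
\end{itemize}
This is a system of linear congruences in the labels and $j$. The moduli $e$ for which it is solvable are closed under divisors and least common multiples. So they are the divisors of one integer, which is at most $n$.

Similarly, $H$ is conjugate into $\gen{x^e,yx^fy^{-1}}$ exactly when every $x$-component is pure and can be labeled so that the ends of $y$-edges have label $0$. The labels are taken modulo $e$ on components with initial ends, and modulo $f$ on the others. So if this happens at all, $e$ and $f$ range independently over the divisors of two integers at most $n$. Let $m(K)$ be their greatest common divisor. Replacing $y$ by $x^iy^{\pm1}x^j$ does not change the conjugacy class of $\gen{x^e,yx^ey^{-1}}$, and (ii) follows.

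Suppose that two values of $j$ occur for the same $e\ge2$. An impure $x$-component would determine $j$, so all $x$-components are pure. Hence $H$ is conjugate into $\gen{x^e,yx^ey^{-1}}$, and $K$ is special. Let $J$ be a member of type I with exponent $e$, and choose the basis so that $J=\gen{x^e,y}$. For some $k\in K$ we have
$$H\le k\gen{x^e,yx^ey^{-1}}k^{-1}\le kJk^{-1}.$$
By Lemma \ref{basic}(ii), $k\in J$. So $J$ is special with axis $x^e$.

Apart from such members, each axis contributes at most $\delta$ members of type I. Members of type III occur only if $K$ is special, and there are at most $\delta^2$ of them. A member of type II occurs only if $K$ has two axes, in which case $K$ is not special. It is then the intersection of a member of type I for each axis, so there are at most $\delta^2$ of these. This proves (i).
\end{proof}

\begin{prop}\label{untwisted}
The number of members of $\PP$ that are not twisted is $O(\delta^6\log^2n)=n^{o(1)}$.
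\end{prop}

\begin{proof}
By Lemma \ref{malnormal}, the malnormal members of $\PP$ form a chain. None is elementary in the next, so by Corollary \ref{relative} there are $O(\log n)$ of them. Fix one of them, $M$, and let $\PP_M=\{J\in\PP\mid\widehat J=M\}$.

The set $\PP_M$ is closed under intersection. Indeed, let $J,J'\in\PP_M$. By Lemma \ref{intersect}(i), $J\cap J'^{(s)}$ is elementary in $J\cap J'^{(s+1)}$ for each $s$. So the malnormal closure of $J\cap J'$ contains $J\cap M=J$, and therefore equals $M$.

Let $G$ be the least element of $\PP_M$. By Corollary \ref{relative}, the volume of $G^{(i)}$ is at least halved every two steps until $M$ is reached. So this series has $O(\log n)$ distinct terms.

Let $J\in\PP_M$ be a member that is not twisted. Let $i\ge1$ be least with $J^+\le G^{(i)}$, and put $K=G^{(i)}$. Then $K\le J^{(3)}$. For $i=1$ this holds because $G\le J$, and for $i\ge2$ it follows from Proposition \ref{step}. Put $J_s=J^{(s)}\cap K$, so that
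$$J=J_0\le J_1\le J_2\le J_3=K.$$
By Lemma \ref{intersect}(i), $J_s$ is elementary in $J_{s+1}$. It follows that $J_{s+1}=J_s^+\cap K$.

\medskip
\noindent\textit{Claim:} For $s\in\{0,1,2\}$, the group $J_s$ is not special with an axis that is a proper power in $J_{s+1}$.

\medskip
\noindent\textit{Proof of Claim:} For $s=0$ this holds because $J$ is not twisted. Let $s\ge1$, and suppose $J_s$ is special with axis $w^e$, where $w\in J_{s+1}-J_s$. Then $J_{s-1}\ne J_s$, since equality would force $J_s=J_{s+1}$. So $J_{s-1}\in\EE(J_s)$. As $J_s$ has only one axis, $J_{s-1}$ contains a nontrivial power of $hwh^{-1}$ for some $h\in J_s$. Therefore $hwh^{-1}\in J_{s-1}^+\cap K=J_s$, a contradiction.\hfill$\diamond$

\medskip
By the claim and Lemma \ref{options}(i), there are at most $4\delta^2$ possibilities for $J_s$ once $J_{s+1}$ is known. So each of the $O(\log^2n)$ groups $K$ accounts for at most $(4\delta^2)^3$ groups $J$.
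\end{proof}

\section{Maximal Size Proof}\label{maximal}

Let $\TT$ be the set of special members of $\PP$ that are not twisted. By Proposition \ref{untwisted}, $|\TT|=n^{o(1)}$.

A twisted member has a basis $x^e,y$, where $e\ge2$, the element $x$ is not a proper power in $F$, and $H\le\gen{x^e,yx^ey^{-1}}$. Then $K=\gen{x,y}$ lies in $\TT$, and $e$ divides $m(K)$. So Lemma \ref{options}(ii) and Proposition \ref{untwisted} give
\begin{equation}\label{total}
|\PP|\le n^{o(1)}+\sum_{K\in\TT}\sigma(m(K)).
\end{equation}
It remains to show that the numbers $m(K)$ together use up a definite share of the volume.

\begin{lem}\label{chain}
The set $\TT$ is a chain.
\end{lem}

\begin{proof}
For $K\in\TT$, choose a basis $x,y$ with $H\le Q:=\gen{x,yxy^{-1}}$. The group $Q$ has two singular classes in $K$. By Lemma \ref{singular}, it has no others in $F$. Their generators are not proper powers in $F$, so $Q$ is isolated. The description of hulls in the proof of Lemma \ref{elementary} gives $Q^+=K$. Now apply the second statement of Theorem B.
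\end{proof}

\begin{nt}
Let $K\in\TT$, let $x,y$ be a basis with $x$ the axis, and put $m=m(K)$. Let $N(K)$ and $C(K)$ be the numbers of $y$-edges and of $x$-components in $\G_{x,y}(H)$, for this basis.

All $x$-components are pure, so each vertex meets at most one end of a $y$-edge. In a reduced closed path, each maximal subpath of $x$-edges has length a positive multiple of $m$. Also
$$N(K)\ge1,\qquad C(K)\ge2,\qquad C(K)\ge N(K)-1,$$
where the last inequality follows from \eqref{euler}. The $x$-components correspond to distinct double cosets $Hk\gen x$ with $k\in K$.
\end{nt}

\begin{lem}\label{runs}
In this notation, suppose $m\ge4$ and $K\le K'\in\PP$. Let $T$ be the Cayley tree of a basis $x',y'$ of $K'$, and let $w$ be a vertex or an edge on the translation axis of $x$ in $T$. Then for each $x$-component, with double coset $Hk\gen x$, the graph $\G_{x',y'}(H)$ contains at least $m-3$ distinct cells of the form $Hkx^iw$.
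\end{lem}

\begin{proof}
Let $L$ be the translation axis of $x$ in $T$ and $\ell$ its translation length. We have $H\cap k\gen xk^{-1}\le k\gen{x^m}k^{-1}$. So it suffices to show that the minimal $H$-invariant subtree of $T$ contains a segment of $kL$ of length at least $(m-2)\ell$. If the component is a circle, that subtree contains all of $kL$.

Otherwise, take a reduced closed path through the component. Lift it to a line in the Cayley tree of $x,y$, invariant under a nontrivial $h\in H$. This line runs through a sequence of cosets $k_t\gen x$, $t\in\mathbb Z$, one of which is $k\gen x$. Put $L_t=k_tL$. By purity,
$$L_{t+1}=k_tx^{i}k_t^{-1}L_{t-1}\qquad\text{for some }|i|\ge m.$$

The lines $L_t$ and $L_{t\pm1}$ are the translation axes of noncommuting conjugates of $x$. They overlap in length less than $2\ell$, since otherwise a nontrivial commutator would fix a point of $T$. So the projections of $L_{t-1}$ and $L_{t+1}$ to $L_t$ are separated by a segment $I_t$ of length more than $(m-2)\ell$. Joining consecutive segments $I_t$ by geodesics creates no backtracking. The result is an $h$-invariant line, and so it lies in the minimal subtree of $H$.
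\end{proof}

\begin{prop}\label{twothirds}
Call $K\in\TT$ \emph{large} if $m(K)\ge n^{2/3}$. Then
$$\sum_{K\text{ large}}m(K)\le\frac23n+n^{o(1)}.$$
\end{prop}

\begin{proof}
We may assume $n$ is large. The graph $\G(H)$ has fewer than $n$ vertices. So Lemma \ref{runs}, with $K'=F$ and $w$ a vertex, gives
\begin{equation}\label{one}
C(K)\,(m(K)-3)\le n
\end{equation}
for each large $K$. By Lemma \ref{chain}, we can list the large members as $K_1<\dots<K_s$. We choose their bases in descending order.

Let $K<K'$ be consecutive in this list, with axes $x$ and $x'$, and suppose a basis $x',y'$ has been chosen.

\medskip
\noindent\textit{Claim:} $x$ is conjugate in $K'$ to $x'^{\pm1}$.

\medskip
\noindent\textit{Proof of Claim:} Suppose not. As $x$ is not a proper power, it is not conjugate to any power of $x'$. So its translation axis in the Cayley tree of $x',y'$ contains a $y'$-edge. Lemma \ref{runs} gives $N(K')\ge m(K)-3$. Then \eqref{one} for $K'$ gives $(n^{2/3}-4)(n^{2/3}-3)\le n$, which is false.\hfill$\diamond$

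\medskip
Conjugating the basis of $K'$ does not change its core graphs, and we may invert $x$. So we may suppose $x=x'$. Multiply the second basis element $y$ of $K$ on both sides by powers of $x$, so that its reduced word in $x,y'$ begins and ends with $y'^{\pm1}$. Since $K\ne K'$, this word has at least two letters $y'^{\pm1}$.

Substitute this word for each $y$-edge of $\G_{x,y}(H)$. Each vertex meets at most one end of a $y$-edge, so no folding is possible, and the result is $\G_{x,y'}(H)$. Therefore
$$N(K')\ge2N(K)\qquad\text{and}\qquad C(K')\ge C(K)+N(K).$$
By induction, $N(K_i)\ge2^{i-1}$ and
\begin{equation}\label{growth}
C(K_i)\ge2^{i-1}+1\ge\tfrac32\,i.
\end{equation}

By the claim, the axes of all the $K_i$ are conjugate in $F$ to $x^{\pm1}$ for a single element $x$. Fix a vertex $w$ on its translation axis in the Cayley tree of $F$. For a double coset $D\in H\backslash F/\gen x$, let $\nu(D)$ be the number of vertices of $\G(H)$ of the form $Hgw$ with $g\in D$. Then $\sum_D\nu(D)\le n$. By Lemma \ref{runs}, each $K_i$ provides $C(K_i)$ distinct double cosets with $\nu\ge m(K_i)-3$.

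For an integer $t\ge1$, let $s(t)$ be the number of indices $i$ with $m(K_i)-3\ge t$. If $s(t)>0$, one of these indices is at least $s(t)$. So by \eqref{growth}, at least $\frac32s(t)$ double cosets have $\nu\ge t$. Summing over $t$,
$$n\ge\sum_D\nu(D)\ge\frac32\sum_{t\ge1}s(t)=\frac32\sum_{i=1}^s\big(m(K_i)-3\big).$$
Since $s\le|\TT|=n^{o(1)}$, the proposition follows.
\end{proof}

\begin{thmA}
Let $M(n)$ be the maximum of $|\PP(H)|$ over all rank two subgroups $H\le F$ with $\vol(H)\le n$. Then
$$M(n)=\Big(\frac{2e^{\gamma}}{3}+o(1)\Big)\,n\log\log n.$$
\end{thmA}

\begin{proof}
In \eqref{total}, the members of $\TT$ that are not large contribute at most $n^{2/3+o(1)}$. For the large members, Gronwall's bound gives $\sigma(m(K))\le(e^\gamma+o(1))\,m(K)\log\log n$. Proposition \ref{twothirds} now gives the upper bound.

For the lower bound, put $z=ba^mb^{-1}$ and
$$H_m=\gen{a^m,\ za^mz^{-1}}.$$
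Its core consists of two circles of length $m$ joined by an arc reading $z$, so $\vol(H_m)=3m+2$. For $e\mid m$ and $0\le j<e$, both of the groups
$$\gen{a^e,ba^j}\qquad\text{and}\qquad\gen{a^e,za^j}$$
contain $H_m$. The groups of the first kind have distinct cores in the basis $a,b$, and those of the second kind have distinct cores in the basis $a,z$ of $\gen{a,z}$. The exponent sum in $b$ vanishes on the groups of the second kind and not on those of the first. Hence $|\PP(H_m)|\ge2\sigma(m)$.

Let $k=\lfloor\frac12\log n\rfloor$ and $\Lambda=\operatorname{lcm}(1,\dots,k)=n^{1/2+o(1)}$. Take $m$ to be the largest multiple of $\Lambda$ with $3m+2\le n$. Then $m\sim n/3$. By Mertens' formula,
$$\frac{\sigma(m)}m\ge\frac{\sigma(\Lambda)}\Lambda\ge\prod_{p\le k}\frac{1-1/k}{1-1/p}=(e^\gamma+o(1))\log\log n.$$
This gives the lower bound.
\end{proof}

\section{Generic Compositions}\label{generic}

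An injective endomorphism is prime exactly when no rank two subgroup lies strictly between its image and $F$ \cite[\S1.1]{thom}. We also use the following estimate.

\begin{thm}[{\cite[Theorem A]{thom}}]\label{thomprime}
There are constants $c_1,c_2$ such that, for $u,v$ independent and uniform in the ball of radius $n$ in $F$, the endomorphism $a\mapsto u$, $b\mapsto v$ fails to be prime with probability at most $c_1n^{c_2}3^{-n/14}$.
\end{thm}

\begin{thmC}
Let $\varphi_1,\dots,\varphi_k$ be prime endomorphisms of $F$ whose images contain no nontrivial power of a primitive element. Then the factorization lattice of $\varphi_1\circ\dots\circ\varphi_k$ is the chain of the $k+1$ subgroups $K_i=\varphi_1\circ\dots\circ\varphi_i(F)$, $0\le i\le k$.

In particular, fix $k$ and choose all $\varphi_i(a),\varphi_i(b)$ independently and uniformly from the ball of radius $n$. Then the lattice is this chain with probability tending to $1$ as $n\to\infty$.
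\end{thmC}

\begin{proof}
Each $K_{i+1}$ is a maximal proper rank two subgroup of $K_i$, and it contains no nontrivial power of a primitive element of $K_i$. By Lemma \ref{elementary} it is not elementary in $K_i$. By maximality it equals its hull in $K_i$, so it is malnormal in $K_i$.

Let $J\in\PP(K_k)$ with $J\ne K_k$, and let $i<k$ be greatest with $J\le K_i$. By Lemma \ref{malnormal}, $h_{K_i}(J)$ contains $K_{i+1}$. It also contains $J\not\le K_{i+1}$, so it equals $K_i$. Thus $J$ is elementary in $K_i$.

Suppose $J\ne K_i$. Then $K_{i+1}\not\le J$ by maximality. So Lemma \ref{intersect}(ii) gives an element of $K_{i+1}$ which is a singular element of $J$ in $K_i$. By Lemma \ref{elementary}, it is a power of a primitive element of $K_i$, a contradiction. Hence $J=K_i$.

For the second statement, choose $u,v$ at random from the ball of radius $n$. With probability tending to $1$, all of the following hold:
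\begin{itemize}
\item both words have length at least $n/2$;
\item the prefixes of length $\lfloor n/6\rfloor$ of $u,u^{-1},v,v^{-1}$ are distinct;
\item the middle third of each of $u,v$ contains both $a$ and $a^{-1}$.
\end{itemize}
Indeed, given its length, each word is a nonbacktracking random walk. Under these conditions the middle thirds survive in every cyclically reduced product of $u^{\pm1},v^{\pm1}$. So the cyclic word of each nontrivial element of $\gen{u,v}$ contains both $a$ and $a^{-1}$. By Theorem \ref{primitive}(ii), it is not a power of a primitive element. Together with Theorem \ref{thomprime}, this shows that all $k$ endomorphisms satisfy the hypothesis with probability tending to $1$.
\end{proof}

\section{Further Observations and Questions}\label{further}

\subsection{Lattices of Height Two} The height of $\PP(H)$ is the largest number of strict inclusions in a chain.

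\begin{cor}\label{height}
If $\PP(H)$ has height two, then $|\PP(H)|\le4$. Equality holds for $H=\gen{a^2,b^2}$.
\end{cor}

\begin{proof}
Suppose there are three members strictly between $H$ and $F$. They are maximal, and any two of them intersect in $H$. By Lemma \ref{malnormal}, at most one is malnormal. So two of them, $B_1$ and $B_2$, are elementary in $F$. By Lemma \ref{intersect}(i), $H^+$ contains both, so $H$ is elementary in $F$. We now list its overgroups, using that $\G_{x,y}(H)$ surjects onto their cores.

Suppose $H=\gen{x^p,y^q}$ with $p,q\ge1$. The core of an overgroup is the union of an $x$-circle and a $y$-circle. Since it has rank two, these meet only at the basepoint. So $\PP(H)$ consists of the groups $\gen{x^e,y^f}$ with $e\mid p$ and $f\mid q$. This is a product of chains, and in height two it has at most four elements. For $p=q=2$ it has exactly four.

Suppose $H=\gen{x^p,yx^qy^{-1}}$. If $\gcd(p,q)>1$, then
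$$H<\gen{x,yx^qy^{-1}}<\gen{x,yxy^{-1}}<F$$
shows that the height is at least three. If $\gcd(p,q)=1$, the two $x$-circles have the same image only when the overgroup is $F$. So every proper overgroup lies in $\gen{x,yxy^{-1}}$, and there is only one maximal member. Each case contradicts our assumption.
\end{proof}

\subsection{Two Hulls Are Needed} Theorem B fails with a single hull, even in the weaker form ``$A\le B^+$ or $B\le A^+$''.

\begin{ex}\label{sharp}
Let $x=b^{-2}a^2$, and put $A=\gen{x^2,b}$ and $B=\gen{x^3,a}$. Both groups contain the noncommuting elements $x^6$ and $b^2x^4=a^2x^3$.

The hull $A^+$ contains $\gen{x,b}=\gen{a^2,b}$, which is a maximal proper rank two subgroup. The element $x^2$ is singular in $A$, and $x$ is neither primitive nor a proper power. So $A$ is not elementary in $F$, by Lemma \ref{elementary}. Hence $A^+=\gen{a^2,b}$, and in the same way $B^+=\gen{a,b^2}$. Now $b\in A-B^+$ and $a\in B-A^+$.
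\end{ex}

\subsection{Higher Rank} Our arguments depend on rank two in several places, most visibly in Lemma \ref{singular} and Theorem \ref{primitive}. Let $r\ge3$, and let $H$ be a rank $r$ subgroup of $F_r$ that lies in no subgroup of smaller rank. How many rank $r$ overgroups can $H$ have in terms of its volume? Do Dehn twist families again account for almost all of them in the extremal cases?

\begin{thebibliography}{99}

\bibitem{baumslag} G. Baumslag, \emph{Residual nilpotence and relations in free groups}, J. Algebra \textbf{2} (1965).

\bibitem{cmz} M. Cohen, W. Metzler and A. Zimmermann, \emph{What does a basis of $F(a,b)$ look like?}, Math. Ann. \textbf{257} (1981).

\bibitem{dicks} W. Dicks, \emph{Equivalence of the strengthened Hanna Neumann conjecture and the amalgamated graph conjecture}, Invent. Math. \textbf{117} (1994).

\bibitem{fmr} B. Fine, A. Myasnikov and V. Remeslennikov, \emph{Malnormal subgroups of free groups}, Comm. Algebra \textbf{30} (2002).

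\bibitem{friedman} J. Friedman, \emph{Sheaves on graphs, their homological invariants, and a proof of the Hanna Neumann conjecture}, Mem. Amer. Math. Soc. \textbf{233} (2015), no. 1100.

\bibitem{hw} G. H. Hardy and E. M. Wright, \emph{An Introduction to the Theory of Numbers}, Oxford University Press.

\bibitem{kent} Kent, \emph{Intersections and joins of free groups}, Algebr. Geom. Topol. \textbf{9} (2009); arXiv:0802.0033.

\bibitem{louder} L. Louder, \emph{Scott complexity and adjoining roots to finitely generated groups}, Groups Geom. Dyn. \textbf{7} (2013).

\bibitem{lm} L. Louder and D. B. McReynolds, \emph{Graphs of subgroups of free groups}, Algebr. Geom. Topol. \textbf{9} (2009).

\bibitem{lw} L. Louder and H. Wilton, \emph{Negative immersions for one-relator groups}, Duke Math. J. \textbf{171} (2022).

\bibitem{mineyev} I. Mineyev, \emph{Submultiplicativity and the Hanna Neumann conjecture}, Ann. of Math. \textbf{175} (2012).

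\bibitem{nielsen} J. Nielsen, \emph{Die Isomorphismen der allgemeinen, unendlichen Gruppe mit zwei Erzeugenden}, Math. Ann. \textbf{78} (1917).

\bibitem{puder} D. Puder, \emph{Primitive words, free factors and measure preservation}, Israel J. Math. \textbf{201} (2014).

\bibitem{ritt} J. F. Ritt, \emph{Prime and composite polynomials}, Trans. Amer. Math. Soc. \textbf{23} (1922).

\bibitem{shomroni} Y. Shomroni, \emph{Probabilistic Hanna Neumann conjectures}, with an appendix joint with N. Ta Shma, arXiv:2601.00053.

\bibitem{sw} P. Silva and P. Weil, \emph{On finite-index extensions of subgroups of free groups}, J. Group Theory \textbf{13} (2010).

\bibitem{stallings} J. Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983).

\bibitem{thom} A. Thom, \emph{On prime endomorphisms of the free group of rank two}, arXiv:2606.02225.

\end{thebibliography}

\end{document}
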